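\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\filt}{\mathscr{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[A short proof of equidistribution]{A short proof of equidistribution
for interval fragmentations with choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\Psi$--process subdivides the unit interval by repeatedly selecting a
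spacing according to its size--biased rank and cutting it at a uniform point.
Maillard and Paquette proved that the division points equidistribute almost
surely if $\Psi$ is $C^1$ and does not neglect long spacings. Their proof
combines a limit theorem for the spacings with the semigroup theory and
ergodicity of a piecewise deterministic Markov process.

We give a short, self--contained proof which uses none of these ingredients.
Its main step is an elementary uniqueness statement for a linear fragmentation
equation with an arbitrary bounded, time--dependent coefficient.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

This article concerns the $\Psi$--process of Maillard and Paquette
\cite{MP16}, where $\Psi$ is the distribution function of a probability measure
on $(0,1]$. It is a Markov chain $(\PP_n)_{n\ge n_0}$, in which $\PP_n$ is a
partition of $[0,1]$ into $n$ intervals and the initial partition $\PP_{n_0}$
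is arbitrary. Let
\[
  D_n(x)=\sum_{I\in\PP_n}|I|\,\one_{|I|\le x}.
\]
To obtain $\PP_{n+1}$, draw $q$ with distribution function $\Psi$, choose
uniformly among the intervals of length $D_n^{-1}(q)$, and cut the chosen
interval at a uniform point.

For $\Psi(q)=q$, the new points are independent and uniform. For
$\Psi(q)=q^k$ one gets the \emph{max--$k$ process}, which retains, out of $k$
uniform candidates, one lying in the longest interval. The \emph{min--$k$
process} prefers the shortest interval and has $\Psi(q)=1-(1-q)^k$. All these
rules meet the following condition from \cite{MP16}.

\begin{assumption}\label{ass:tail}
For some $c>0$ and $\kappa\in[1,\infty)$, we have
$1-\Psi(q)\ge c(1-q)^\kappa$ whenever $0<q<1$.
\end{assumption}

Let $N_n^\alpha$ be the number of intervals of $\PP_n$ contained in
$[0,\alpha]$, which is the number of endpoints in $(0,\alpha]$. The process is
\emph{equidistributed} if $N_n^\alpha/n\to\alpha$ for all $\alpha\in(0,1)$. In
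\cite{Junge,MP22} the cuts are made at the times of an independent Poisson
process of intensity $e^t$, which has no effect on this property.

It was shown in \cite{MP16} that if $\Psi$ is continuous and satisfies
Assumption~\ref{ass:tail}, then $D_n(\cdot/n)$ converges almost surely to a
deterministic distribution function $F^\Psi$. Equidistribution was left there
as a conjecture. Junge \cite{Junge} obtained it for those $\Psi\in C^2[0,1]$
which obey a certain inequality involving $F^\Psi$, among them the max--$2$
rule. The following theorem, which covers every max--$k$ and min--$k$ process
with $k\ge1$, is the main result of \cite{MP22}.

\begin{theorem}[Maillard and Paquette]\label{thm:main}
Let $\Psi\in C^1[0,1]$ satisfy Assumption~\ref{ass:tail}. Then for every
initial partition, the $\Psi$--process is almost surely equidistributed.
\end{theorem}

Our purpose is to prove this theorem from textbook facts alone. The proof also
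applies when $\Psi$ is merely Lipschitz (Remark~\ref{rem:lipschitz}).

We keep the key idea of \cite{Junge}, on which \cite{MP22} is built as well:
the lengths of the intervals in $[0,\alpha]$ approximately follow a
\emph{linear} equation, whose coefficient is dictated by the whole partition.
Both papers use the limit theorem of \cite{MP16} to identify this coefficient,
and then show that the linear equation relaxes to equilibrium. To do so,
\cite{MP22} constructs the associated Markov process, finds a core for its
generator in order to represent the solutions, and proves ergodicity by
regeneration.

The simplification comes from never identifying the coefficient. We rescale the
entire history of the process, from its first step on, and pass to a
subsequential limit. The intervals in $[0,\alpha]$ and the intervals in $[0,1]$
then give two solutions of one linear equation. We show directly that these are
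proportional, whatever the coefficient may be. No equilibrium is needed, and so
the limit theorem of \cite{MP16} drops out along with the Markov process. We do
not recover the ergodic theorem of \cite{MP22} for unbounded coefficients,
which Theorem~\ref{thm:main} does not require.

\subsection*{Fragmentation equations}

The equation in question is
\begin{equation}\label{eq:frag}
  \partial_t u(t,x)=2\int_x^\infty r(t,z)u(t,z)\,dz-x\,r(t,x)u(t,x),
  \qquad u(0,x)=0.
\end{equation}
Here $u(t,\cdot)$ is the number density of fragments, and a fragment of length
$x$ is cut uniformly at rate $x\,r(t,x)$. The initial condition vanishes
because, after rescaling, the initial intervals are infinitely long. It does
not force $u=0$: for $r\equiv1$, every multiple of $t^2e^{-tx}$ is a solution.

Consider two solutions with the same mass $\int xu\,dx$. The positive and
negative parts of their difference come down from infinity and cancel where
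they meet. Because cuts are uniform, mass passing below a level $y$ lands with
density $2x/y^2$ on $(0,y)$, regardless of where it comes from. Because $r$ is
bounded, a fixed fraction of it stays where it lands for a time of order $1/y$.
If the solutions differed, a fixed amount of mass would therefore be cancelled
within time $O(1/y)$, for arbitrarily large $y$. This is incompatible with the
integrability of the cancellation rate.

This argument, carried out in Section~\ref{sec:uniqueness}, is a form of
Doeblin's minorization method. See \cite{BCG} for that method in
time--inhomogeneous settings and \cite{CGY} for its use in
growth--fragmentation. Comparing solutions of fragmentation equations in
$L^1(x\,dx)$ is also standard, see e.g.\ \cite{EMR}. The same property of
uniform cuts underlies Liu's treatment \cite{Liu} of Kakutani's scheme, in
which the longest interval is always cut. Liu remarks that this confirms the
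conjecture of \cite{MP16}. However, the argument there concerns the partition
obtained by cutting exactly the intervals above a threshold, whereas the
processes of Theorem~\ref{thm:main} do not cut intervals in order of length.

\section{Formalism}
\label{sec:formalism}

Here we state three propositions and deduce Theorem~\ref{thm:main} from them.
Let $\Psi$ be as in the theorem, and put $\psi=\Psi'$ and $L=\sup\psi$. Let
$(\filt_n)$ be the filtration generated by $(\PP_n)$. Denote by $\rho_n(\ell)$
the average of $\psi$ over $[D_n(\ell-),D_n(\ell)]$, read as $\psi(D_n(\ell))$
if this interval is a point. If exactly $j$ intervals have length $\ell$, then
$D_n$ jumps by $j\ell$ at $\ell$. Hence, with or without ties,
\begin{equation}\label{eq:select}
  \Pr(I\text{ is cut next}\mid\filt_n)=|I|\,\rho_n(|I|)\le L|I|,
  \qquad I\in\PP_n.
\end{equation}

The first proposition says that little mass lies in intervals much longer than
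$1/n$. It is known from \cite{MP16}, and we include a short proof in
Section~\ref{sec:tightness}.

\begin{proposition}\label{prop:tight}
Almost surely, $\ep(K):=\sup_{n\ge n_0}\bigl(1-D_n(K/n)\bigr)\to0$ as
$K\to\infty$.
\end{proposition}

\noindent In particular, $\Delta_n:=\max_{I\in\PP_n}|I|\to0$ almost surely,
since $\Delta_n\le\max(K/n,\ep(K))$ for every $K$.

Next we specify the solutions of \eqref{eq:frag} that we consider. A
\emph{coefficient} is a Borel function $r:[0,1]\times(0,\infty)\to[0,L]$. Let
$\mathcal W$ be the set of bounded Borel functions
$w:[0,1]\times(0,\infty)\to[0,\infty)$ with
$\sup_t\int_0^\infty w(t,x)\,dx<\infty$. For $w\in\mathcal W$, the function
\[
  Bw(t,x)=2\int_x^\infty r(t,z)w(t,z)\,dz
\]
is bounded, non--negative and non--increasing in $x$.

\begin{definition}
An \emph{entrance solution} for $r$ is a function $u\in\mathcal W$ such that
\begin{gather}
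  u(t,x)=\int_0^t(Bu-xru)(s,x)\,ds
   \quad\text{for a.e.\ $x$ and all $t\in[0,1]$},\label{eq:E1}\\
  \int_0^\infty xu(t,x)\,dx=1\quad\text{for all }t\in(0,1],\label{eq:E2}\\
  \lim_{K\to\infty}\ \sup_{0<t\le1}\int_{K/t}^\infty xu(t,x)\,dx=0.
  \label{eq:E3}
\end{gather}
\end{definition}

The main step, proved in Section~\ref{sec:uniqueness}, is the following.

\begin{proposition}\label{prop:unique}
If $u$ and $v$ are entrance solutions for the same coefficient, then
$u(1,\cdot)=v(1,\cdot)$ almost everywhere.
\end{proposition}

Finally we rescale the process. For an integer $m\ge1$, $t\in[0,1]$ and
$\beta\in(0,1]$, define a finite measure on $[0,\infty)$ by
\[
  \mu_t^{\beta,m}=\frac1m\sum_{I\in\PP_{n(t)},\ I\subset[0,\beta]}
  \delta_{m|I|},\qquad\text{where } n(t)=n_0+\lfloor mt\rfloor.
\]
Weak convergence refers to bounded continuous test functions. The next
statement is proved in Section~\ref{sec:limits}.

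\begin{proposition}\label{prop:limit}
Fix $\alpha\in(0,1)$. Almost surely, every sequence of integers $m\to\infty$
has a subsequence along which
\[
  \mu_t^{\beta,m}\to\beta\,u^\beta(t,x)\,dx\quad\text{weakly, for all }
  t\in[0,1]\text{ and }\beta\in\{\alpha,1\},
\]
where $u^\alpha$ and $u^1$ are entrance solutions for a common coefficient.
\end{proposition}

\noindent The coefficient is allowed to depend on the realization and on the
subsequence.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\alpha\in(0,1)$. The measure $\mu_1^{\beta,m}$ gives weight
$N^\beta_{n_0+m}/m$ to $[0,\infty)$. Along a subsequence as in
Proposition~\ref{prop:limit}, Proposition~\ref{prop:unique} therefore yields
\[
  \lim\frac{N^\alpha_{n_0+m}}{m}
  =\alpha\int_0^\infty u^\alpha(1,x)\,dx
  =\alpha\int_0^\infty u^1(1,x)\,dx
  =\alpha\lim\frac{n_0+m}{m}=\alpha.
\]
Almost surely every sequence has such a subsequence, so $N_n^\alpha/n\to\alpha$
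almost surely. This holds for all rational $\alpha$ at once, and then for all
$\alpha$ by monotonicity.
\end{proof}

\section{Uniqueness of entrance solutions}
\label{sec:uniqueness}

This section is deterministic, and $r$ is an arbitrary coefficient. For
$w\in\mathcal W$, put
\[
  \Phi_w(t,y)=\frac{y^2}{2}\int_0^tBw(s,y)\,ds.
\]
The next lemma identifies this as the mass that has passed below the level $y$
by time $t$. It allows for a loss term $a$ in the equation.

\begin{lemma}\label{lem:flux}
Let $w\in\mathcal W$, let $a\ge0$ be bounded and Borel, and suppose that
\begin{equation}\label{eq:loss}
  w(t,x)=\int_0^t(Bw-xrw-a)(s,x)\,ds
  \quad\text{for a.e.\ $x$ and all $t\in[0,1]$}.
\end{equation}
Then for all $t\in[0,1]$ and $y>0$,
\[
  \Phi_w(t,y)=\int_0^yxw(t,x)\,dx+\int_0^t\!\int_0^yxa(s,x)\,dx\,ds.
\]
\end{lemma}

\begin{proof}
At each fixed time $s$, Fubini's theorem gives
\[
  \int_0^yx\,(Bw-xrw)\,dx
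  =\int_0^\infty\min(z,y)^2\,rw\,dz-\int_0^yz^2\,rw\,dz
  =\frac{y^2}{2}Bw(s,y).
\]
Now integrate \eqref{eq:loss} against $x\,dx$ over $(0,y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Let $w_+=(u-v)_+\le u$ and $w_-=(v-u)_+\le v$. By \eqref{eq:E2},
\[
  \theta:=\int_0^\infty xw_+(1,x)\,dx=\int_0^\infty xw_-(1,x)\,dx,
\]
and we must show that $\theta=0$.

\smallskip
1) \emph{The cancellation rate is integrable.} For a.e.\ $x$, the function
$f=(u-v)(\cdot,x)$ is Lipschitz, with $f(0)=0$ and $f'=Bw_+-Bw_--xrf$ a.e. As
$(f_+)'=f'\one_{f>0}$ a.e., the function $w_+$ satisfies \eqref{eq:loss} with
\[
  a=\one_{u>v}\,Bw_-+\one_{u\le v}\,Bw_+\ \ge0.
\]
By subtraction, $w_-=w_+-(u-v)$ satisfies \eqref{eq:loss} with the same $a$.
Applying Lemma~\ref{lem:flux} to $w_+$, and then to $u$ with no loss term, we
get
\[
  \int_0^1\!\int_0^yxa\,dx\,ds\le\Phi_{w_+}(1,y)\le\Phi_u(1,y)
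  =\int_0^yxu(1,x)\,dx\le1
\]
for every $y$. Thus $xa$ is integrable on $[0,1]\times(0,\infty)$, and so
\begin{equation}\label{eq:gamma}
  \gamma(t):=\int_0^t\!\int_0^\infty xa(s,x)\,dx\,ds\to0
  \quad\text{as }t\to0.
\end{equation}

\smallskip
2) \emph{Both parts come down early.} Fix $\eta>0$, and choose $K$ so that the
supremum in \eqref{eq:E3} is at most $\eta$ for both $u$ and $v$. Let
$t\in(0,1]$ and set $y=K/t\ge K$. By Lemma~\ref{lem:flux} and $w_+\le u$,
\begin{gather*}
  \Phi_{w_+}(1,y)\ge\int_0^yxw_+(1,x)\,dx\ge\theta-\eta,\\
  \Phi_{w_+}(1,y)-\Phi_{w_+}(t,y)\le\Phi_u(1,y)-\Phi_u(t,y)
  \le1-\int_0^yxu(t,x)\,dx\le\eta.
\end{gather*}
The same bounds hold for $w_-$ and $v$. Hence
\begin{equation}\label{eq:early}
  \Phi_{w_\pm}(t,y)\ge\theta-2\eta.
\end{equation}

\smallskip
3) \emph{A fixed fraction is cancelled.} For fixed $x$, \eqref{eq:loss} is a
scalar linear differential equation with source $Bw-a$. Solving it, we find for
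a.e.\ $x\in(0,y)$ that
\begin{align*}
  w_\pm(t,x)
  &=\int_0^te^{-x\int_s^tr(\tau,x)\,d\tau}\,(Bw_\pm-a)(s,x)\,ds\\
  &\ge e^{-LK}\,\frac{2}{y^2}\,\Phi_{w_\pm}(t,y)-\int_0^ta(s,x)\,ds.
\end{align*}
Here we used that the exponential lies in $[e^{-LK},1]$, because $xt\le K$, and
that $Bw_\pm(s,x)\ge Bw_\pm(s,y)$. At each $x$, one of $w_+(t,x)$ and
$w_-(t,x)$ is zero. So by \eqref{eq:early},
\[
  \int_0^ta(s,x)\,ds\ge e^{-LK}\,\frac{2}{y^2}\,(\theta-2\eta)
  \quad\text{for a.e.\ }x\in(0,y).
\]
Integration against $x\,dx$ over $(0,y)$ gives
$\gamma(t)\ge e^{-LK}(\theta-2\eta)$. Since $K$ does not depend on $t$,
\eqref{eq:gamma} forces $\theta\le2\eta$. As $\eta$ was arbitrary, $\theta=0$.
\end{proof}

\section{Tightness}
\label{sec:tightness}

As in \cite[Section 6]{MP16}, we obtain tightness from the drift of the entropy
of the partition. For Kakutani's scheme, entropy was used earlier by Slud
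\cite{Slud}.

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Increasing $\kappa$ if necessary, we may assume $\kappa>1$. Let
\[
  T_n(x)=1-D_n(x/n),\qquad H_n=\sum_{I\in\PP_n}|I|\log(n|I|).
\]
We have $\int_1^\infty T_n(x)\,dx/x=\sum_I|I|\log_+(n|I|)$, and each of the $n$
terms of $H_n$ is at least $-1/n$. Therefore
\begin{equation}\label{eq:HT}
  H_n\le\int_1^\infty\frac{T_n(x)}{x}\,dx\le H_n+1.
\end{equation}
As $T_n$ is non--increasing, $T_n(K)\log K\le H_n+1$ for $K>1$. It thus
suffices to show that $\sup_nH_n<\infty$ almost surely.

Let $\ell_n$ be the length of the interval of $\PP_n$ that is cut, and let
$V_n$ be the relative position of the cut. The function
$h(p)=-p\log p-(1-p)\log(1-p)$ takes values in $[0,1]$ and has integral $1/2$
over $[0,1]$. Hence
\begin{equation}\label{eq:dH}
\begin{aligned}
  H_{n+1}-H_n&=\log(1+1/n)-\ell_nh(V_n)\\
  &=\log(1+1/n)-\tfrac12\E[\ell_n\mid\filt_n]+M_{n+1}-M_n,
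\end{aligned}
\end{equation}
where $M$ is a martingale with $M_{n_0}=0$ and
$\E(M_{n+1}-M_n)^2\le\E\ell_n^2$. The same cut lowers $\sum_I|I|^2\in[0,1]$ by
$2V_n(1-V_n)\ell_n^2$, which has mean $\E\ell_n^2/3$. So
$\sum_n\E\ell_n^2\le3$, and Doob's inequality shows that
$M^*=\sup_n|M_n|$ is almost surely finite.

By Assumption~\ref{ass:tail},
$\Pr(n\ell_n>x\mid\filt_n)=1-\Psi(D_n(x/n))\ge cT_n(x)^\kappa$. Combining this
with \eqref{eq:HT} and Young's inequality, we get
\[
  H_n\le\int_1^\infty\bigl(T_n(x)^\kappa+x^{-\kappa/(\kappa-1)}\bigr)\,dx
  \le\frac nc\,\E[\ell_n\mid\filt_n]+\kappa-1.
\]
Let $C=\max(H_{n_0},\kappa+2/c)$. Whenever $H_n>C$, we thus have
$\E[\ell_n\mid\filt_n]\ge2/n$, and then $H_{n+1}-H_n\le M_{n+1}-M_n$ by
\eqref{eq:dH}. Moreover, $H$ never increases by more than $1$ in a step. So if
$H_n>C$ and $j<n$ is the last index with $H_j\le C$, then
\[
  H_n\le H_{j+1}+M_n-M_{j+1}\le C+1+2M^*.\qedhere
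\]
\end{proof}

\section{Limit points of the rescaled process}
\label{sec:limits}

It remains to prove Proposition~\ref{prop:limit}. Let $\beta\in\{\alpha,1\}$.
We drop this superscript when its value does not matter, and write
$(\mu,g)=\int g\,d\mu$ and $\|g\|=\sup|g|$. We have $mt\le n(t)\le mt+n_0$, and
at most one interval has $\beta$ in its interior. Hence for $t>0$,
\begin{equation}\label{eq:apriori}
\begin{gathered}
  (\mu_t^m,1)\le t+\frac{n_0}m,\qquad
  \beta-\Delta_{n(t)}\le(\mu_t^m,x)\le\beta,\\
  (\mu_t^m,x\one_{x>K/t})\le\ep(K).
\end{gathered}
\end{equation}
Since a cut removes at most one atom and adds at most two, we also have
\begin{equation}\label{eq:lip}
  |(\mu_t^m-\mu_s^m,g)|\le3\|g\|\,(|t-s|+1/m).
\end{equation}
Define
\[
  r_t^m(x)=\rho_{n(t)}(x/m),\qquad \LL g(x)=2\int_0^xg(z)\,dz-xg(x).
\]
Then $|\LL g(x)|\le3\|g\|x$, and consequently
\begin{equation}\label{eq:driftbound}
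  |(\mu_t^m,r_t^m\LL g)|\le3L\|g\|.
\end{equation}

\begin{lemma}\label{lem:noise}
Almost surely, for all $t\in[0,1]$ and $g\in C_c[0,\infty)$,
\[
  (\mu_t^m,g)-\int_0^t(\mu_s^m,r_s^m\LL g)\,ds\to0\quad\text{as }m\to\infty.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:apriori}--\eqref{eq:driftbound}, it is enough to treat rational
$t$ and a countable set of functions $g$ that is dense for $\|\cdot\|$. So fix
$t$ and $g$, with $\|g\|\le1$. For $0\le j<\lfloor mt\rfloor$, let $s=j/m$ and
$\xi_j=(\mu_{s+1/m}^m-\mu_s^m,g)$, so that $|\xi_j|\le3/m$.

Condition on $\filt_{n_0+j}$. By \eqref{eq:select}, an interval
$I\subset[0,\beta]$ with $m|I|=x$ is cut with probability $xr_s^m(x)/m$, and in
that case $\xi_j$ has mean
\[
  \frac1m\int_0^1\bigl(g(px)+g((1-p)x)-g(x)\bigr)\,dp=\frac{\LL g(x)}{mx}.
\]
The only other interval that can contribute is one with $\beta$ in its
interior, and it is cut with probability at most $L\Delta_{n_0+j}$. Therefore
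\[
  \Bigl|\E[\xi_j\mid\filt_{n_0+j}]-\frac1m(\mu_s^m,r_s^m\LL g)\Bigr|
  \le\frac{3L\Delta_{n_0+j}}m.
\]
Summing over $j$, we see that the expression in the lemma differs from
$S_m=\sum_j(\xi_j-\E[\xi_j\mid\filt_{n_0+j}])$ by at most
\[
  \frac{n_0+3L}{m}+\frac{3L}m\sum_{j<m}\Delta_{n_0+j},
\]
where the first term accounts for $\mu_0^m$ and for the rounding of $mt$. This
tends to $0$ almost surely, because $\Delta_n$ does. Finally, the
Azuma--Hoeffding inequality gives $\Pr(|S_m|>\eta)\le2e^{-m\eta^2/72}$ for all
$\eta>0$, so $S_m\to0$ almost surely by the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Fix a realization for which the conclusions of Proposition~\ref{prop:tight} and
Lemma~\ref{lem:noise} hold, the latter for both values of $\beta$.

\smallskip
1) \emph{Compactness.} By \eqref{eq:apriori}, the measures $\mu_t^m$ are
bounded and tight. A diagonal argument gives a subsequence along which they
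converge weakly for both values of $\beta$ and all rational $t$. By
\eqref{eq:lip}, they then converge for all $t$, to limits $\mu_t=\mu_t^\beta$
that are Lipschitz in $t$ for the total variation norm. For $t>0$, the last
bound in \eqref{eq:apriori} extends the convergence to continuous test
functions of at most linear growth, and we get
\begin{equation}\label{eq:limitbounds}
  (\mu_t,1)\le t,\qquad(\mu_t,x)=\beta,\qquad
  (\mu_t,x\one_{x>K/t})\le\ep(K).
\end{equation}

\smallskip
2) \emph{Densities.} If $g\in C_c[0,\infty)$ is non--negative, then
$r_s^m\LL g\le2L\int_0^\infty g$. Lemma~\ref{lem:noise} and \eqref{eq:apriori}
give $(\mu_t,g)\le Lt^2\int_0^\infty g$. Hence $\mu_t=\beta u(t,x)\,dx$ with
$0\le u\le L/\beta$, and we may take the jointly Borel version
$\beta u(t,x)=\limsup_{k}k\,\mu_t([x,x+1/k])$. By \eqref{eq:limitbounds},
$u=u^\beta$ belongs to $\mathcal W$ and satisfies \eqref{eq:E2} and
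\eqref{eq:E3}.

\smallskip
3) \emph{The coefficient.} Set
\[
  F_s(x)=\int_0^xzu^1(s,z)\,dz,\qquad r(s,x)=\psi(F_s(x)).
\]
Note that $r$ is the same for both values of $\beta$. For $s>0$, the
distribution functions $D_{n(s)}(x/m)=\int_{[0,x]}z\,\mu_s^{1,m}(dz)$ converge
pointwise to the continuous distribution function $F_s$, and hence uniformly.
As $\psi$ is uniformly continuous, $r_s^m\to r(s,\cdot)$ uniformly. Since
$|\LL g(x)|\le3\|g\|x$ and $r(s,\cdot)\LL g$ is continuous, step 1 gives
\begin{equation}\label{eq:driftlimit}
  (\mu_s^m,r_s^m\LL g)\to(\mu_s,r(s,\cdot)\LL g),\qquad g\in C_c[0,\infty).
\end{equation}

\smallskip
4) \emph{The equation.} By \eqref{eq:driftbound}, \eqref{eq:driftlimit} and
bounded convergence, we can pass to the limit in Lemma~\ref{lem:noise}. With
Fubini's theorem, this yields
\[
  \int_0^\infty g(x)u(t,x)\,dx
  =\int_0^t\!\int_0^\infty ru\,\LL g\,dx\,ds
  =\int_0^\infty g(x)\tilde u(t,x)\,dx,
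\]
where $\tilde u(t,x)=\int_0^t(Bu-xru)(s,x)\,ds$. So
$u(t,\cdot)=\tilde u(t,\cdot)$ a.e., for every $t$. By Fubini's theorem again,
for $x$ outside a Borel null set $Z$, the continuous function
$\tilde u(\cdot,x)$ equals $u(\cdot,x)$ at almost all times, and in particular
takes values in $[0,L/\beta]$. Thus $\tilde u\,\one_{x\notin Z}$ is a version
of the density which lies in $\mathcal W$ and also satisfies \eqref{eq:E1}. It
is the required entrance solution.
\end{proof}

\begin{remark}\label{rem:lipschitz}
Theorem~\ref{thm:main} remains true if $\Psi$ is Lipschitz instead of $C^1$.
Take for $\psi$ a bounded, non--negative Borel version of $\Psi'$. Continuity
of $\psi$ was used only to obtain \eqref{eq:driftlimit}. With the partitions
held fixed, both sides of \eqref{eq:driftlimit} are linear in $\psi$ and
bounded in absolute value by $3\|g\|\int_0^1|\psi|$. For the left side, this
follows from $\sum_I|I|\,|\rho_n(|I|)|\le\int_0^1|\psi|$. For the right side,
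it follows from $x\,\mu_s(dx)\le dF_s(x)$ and the continuity of $F_s$. By
density, \eqref{eq:driftlimit} extends from $C[0,1]$ to all
$\psi\in L^1[0,1]$.
\end{remark}

\end{document}
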